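\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}

\title[A short proof of a theorem of Katzman, Lyubeznik and Zhang]{A short proof of a theorem of\\ Katzman, Lyubeznik and Zhang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katzman, Lyubeznik and Zhang showed that depth at least three forces the complex of minimal primes of a complete local ring to have no first homology over the residue field, when the ring has characteristic $p$ and that field is separably closed. We deduce this from one \v{C}ech cocycle and Hensel's lemma. The same cocycle gives their graded theorem and the complete local case in equal characteristic zero.
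\end{abstract}

\maketitle

\section{Introduction}

A noetherian local ring of depth at least $2$ has a connected punctured spectrum, by a theorem of Hartshorne \cite[Proposition~2.1]{Ha62}. Katzman, Lyubeznik and Zhang \cite{KLZ} found a counterpart for depth at least $3$, and the purpose of this note is to prove it directly. The statement involves the following complex, which goes back to \cite{Ly}.

\begin{definition}
Let $R$ be a noetherian ring that is local or standard graded over a field, and let $\fm$ be its maximal or irrelevant ideal. Number its minimal primes $\fp_1,\dots,\fp_n$. The faces of the simplicial complex $\Delta(R)$ are the sets $\sigma\subseteq\{1,\dots,n\}$ for which the radical of $\sum_{i\in\sigma}\fp_i$ is not $\fm$.
\end{definition}

Here are the main theorem of \cite{KLZ} and its graded companion.

\begin{theorem}[{\cite[Theorem~1.2]{KLZ}}]\label{thm:local}
If $R$ is a complete noetherian local ring of characteristic $p>0$ with separably closed residue field $k$, and $\depth R\geq 3$, then
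\[\widetilde H_0(\Delta(R);k)=\widetilde H_1(\Delta(R);k)=0.\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{KLZ}}]\label{thm:graded}
The same conclusion holds for a standard graded algebra $R$ of depth at least $3$ over a separably closed field $k$ of any characteristic.
\end{theorem}

The proof in \cite{KLZ} presents $R$ as a quotient of a regular ring and studies the Mayer--Vietoris spectral sequence for local cohomology. It relies on the Hartshorne--Lichtenbaum vanishing theorem, on the second vanishing theorem, and on a bound for cohomological dimension in terms of depth. That bound is due to Peskine and Szpiro \cite{PS} in characteristic $p$ and to Varbaro \cite{Va} for graded rings in characteristic $0$. Dao and Takagi \cite{DT} proved the bound for regular local rings essentially of finite type over a field, and extended the result of \cite{KLZ} by the same route.

We use no ambient regular ring, no spectral sequence, and none of these three theorems. Depth at least $3$ gives $H^1(X,\cO_X)=0$ on the punctured spectrum $X$. It follows that every $1$-cocycle on $\Delta(R)$ has the form $c_{ij}=g_j-g_i$, where $g_i$ is a regular function on the $i$th component of $X$. Solving a single equation $t^p-t=r$ in $R$ makes all the $g_i$ constant, and Theorem~\ref{thm:local} follows. Section~\ref{sec:proof} contains the complete proofs of both theorems.

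The devices we combine are classical. Trading the cover by components for a cover indexed by faces is an instance of Dowker's duality \cite{Do}. For proper complex varieties, the cohomology of a dual complex is known to embed in that of the structure sheaf; see \cite{ABW}. The equation $t^p-t=r$ comes from the Artin--Schreier computation of $H^1_{\text{\'et}}(X,\FF_p)$ \cite[III, \S4]{Mi}, although we need no \'etale cohomology. The closest precedent in method is the work of Singh and Walther \cite[\S3]{SW}. They solve such equations in a strictly henselian ring to relate $H^1_{\fm}(R)$ to connectedness, also avoiding the theorems of \cite{PS}. Artin--Schreier classes, and comparison of residues across components, appear as well in the recent work of Dai and Yang \cite{DY} on cohomological dimension in mixed characteristic.

The method also answers two questions left open in \cite[\S1]{KLZ}. The first concerns characteristic $0$.

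\begin{theorem}\label{thm:zero}
The conclusion of Theorem~\ref{thm:local} holds for every complete noetherian local ring $R\supseteq\mathbb{Q}$ of depth at least $3$, whatever its residue field $k$.
\end{theorem}

The second is whether the hypotheses can be weakened. Example~\ref{ex} shows that ``complete'' cannot be deleted from Theorem~\ref{thm:local}, and that ``separably closed'' cannot be deleted from Theorem~\ref{thm:local} or Theorem~\ref{thm:graded}. We do not address the further question in \cite{KLZ} about larger depth and higher homology.

\section{Proof of Theorem \ref{thm:local}}\label{sec:proof}

We begin by recalling three textbook facts.

First, let $(R,\fm)$ be a noetherian local ring and $X=\Spec R\setminus\{\fm\}$. The map $R\to\cO(X)$ has kernel $H^0_{\fm}(R)$ and cokernel $H^1_{\fm}(R)$, and $H^1(X,\cO_X)\cong H^2_{\fm}(R)$. Since $H^i_{\fm}(R)=0$ for $i<\depth R$, depth at least $3$ implies
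\begin{equation}\label{eq:depth}
\cO(X)=R\qquad\text{and}\qquad H^1(X,\cO_X)=0;
\end{equation}
see \cite[Exercises III.2.3, III.3.3 and III.3.4]{HaAG}.

Second, the first \v{C}ech cohomology of any open cover injects into sheaf cohomology. So if $H^1(X,\cO_X)=0$, every \v{C}ech $1$-cocycle of $\cO_X$ is a coboundary.

Third, let $\Delta$ be a finite simplicial complex and $\FF$ a field. A \emph{cocycle} on $\Delta$ is a family of elements $c_{ij}\in\FF$, indexed by the ordered pairs for which $\{i,j\}$ is a face, such that $c_{ij}+c_{jl}=c_{il}$ whenever $\{i,j,l\}$ is a face. Repeated indices are allowed. It is a \emph{coboundary} if $c_{ij}=\lambda_j-\lambda_i$ for some $\lambda_i\in\FF$. If every cocycle is a coboundary, then $H^1(\Delta;\FF)=0$, and so $\widetilde H_1(\Delta;k)=0$ for every field $k\supseteq\FF$.

Now let $X$ be a noetherian scheme, and give its irreducible components $X_1,\dots,X_n$ their reduced structure. The \emph{nerve} of $X$ is the complex whose faces are the sets $\sigma$ with $\bigcap_{i\in\sigma}X_i\neq\emptyset$. It is connected if $X$ is. We write $g(x)$ for the value of a regular function $g$ in the residue field $\kappa(x)$.

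\begin{lemma}\label{lem:main}
Let $X$ be a noetherian scheme over a field $\FF$ with $H^1(X,\cO_X)=0$, and let $c$ be an $\FF$-valued cocycle on its nerve.
\begin{enumerate}
\item There are $g_i\in\cO(X_i)$ with $g_j(x)-g_i(x)=c_{ij}$ for all $x\in X_i\cap X_j$.
\item If $\FF=\FF_p$ and the map $t\mapsto t^p-t$ is surjective on $\cO(X)$, then $c$ is a coboundary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each nonempty face $\sigma$ put
\[U_\sigma=X\setminus\bigcup_{i\notin\sigma}X_i .\]
These open sets cover $X$, since $x\in U_\sigma$ for $\sigma=\{i: x\in X_i\}$. If $X_i$ meets $U_\sigma$, then $i\in\sigma$. Hence faces whose open sets have a common point have a common vertex.

For $i\in\sigma$ put $b_{\sigma,i}=c_{\min\sigma,\,i}$. The cocycle condition gives
\begin{equation}\label{eq:face}
b_{\sigma,j}-b_{\sigma,i}=c_{ij}\qquad(i,j\in\sigma).
\end{equation}
Therefore the constant $e_{\sigma\tau}=b_{\sigma,i}-b_{\tau,i}$ is independent of $i\in\sigma\cap\tau$. Computing at a common vertex shows that $e_{\rho\sigma}+e_{\sigma\tau}=e_{\rho\tau}$ whenever $U_\rho\cap U_\sigma\cap U_\tau\ne\emptyset$. So $e$ is a \v{C}ech cocycle of $\cO_X$, and there are $f_\sigma\in\cO(U_\sigma)$ with
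\begin{equation}\label{eq:split}
f_\sigma-f_\tau=e_{\sigma\tau}\qquad\text{on }U_\sigma\cap U_\tau .
\end{equation}
Fix $i$. The sets $X_i\cap U_\sigma$ with $i\in\sigma$ cover $X_i$, and by \eqref{eq:split} the functions $b_{\sigma,i}-f_\sigma$ on these sets agree on overlaps. They glue to a function $g_i\in\cO(X_i)$. Given $x\in X_i\cap X_j$, choose $U_\sigma$ containing $x$. Then $i,j\in\sigma$, and \eqref{eq:face} gives $g_j(x)-g_i(x)=c_{ij}$.

(2) Since $e_{\sigma\tau}^p=e_{\sigma\tau}$, equation \eqref{eq:split} shows that the functions $f_\sigma^p-f_\sigma$ agree on overlaps. They glue to an element of $\cO(X)$, which we write as $t^p-t$. Replace every $f_\sigma$ by $f_\sigma-t$. This preserves \eqref{eq:split}, and now $f_\sigma^p=f_\sigma$. The resulting functions $g_i$ satisfy $g_i^p=g_i$ in the domain $\cO(X_i)$, so they lie in $\FF_p$. Thus $c_{ij}=g_j-g_i$ is a coboundary.
\end{proof}

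\begin{proof}[Proof of Theorem \ref{thm:local}]
The components of $X=\Spec R\setminus\{\fm\}$ are the sets $V(\fp_i)\setminus\{\fm\}$, so its nerve is $\Delta(R)$. By \eqref{eq:depth}, the ring $\cO(X)=R$ has no nontrivial idempotents. Hence $X$ is connected and $\widetilde H_0(\Delta(R);k)=0$.

For $r\in R$, the polynomial $T^p-T-r$ has derivative $-1$. Its reduction therefore has a simple root in $k$, which lifts to a root in $R$ by Hensel's lemma. By \eqref{eq:depth} and Lemma~\ref{lem:main}(2), every $\FF_p$-valued cocycle on $\Delta(R)$ is a coboundary. So $\widetilde H_1(\Delta(R);k)=0$.
\end{proof}

\begin{remark}
Completeness entered only through Hensel's lemma, so Theorem~\ref{thm:local} holds with ``henselian'' in place of ``complete''.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
The minimal primes of $R$ are homogeneous, and $\Delta(R)$ is the nerve of $X=\Proj R$. The graded form of \eqref{eq:depth} reads $\cO(X)=R_0=k$ and $H^1(X,\cO_X)=H^2_{\fm}(R)_0=0$; see \cite[Theorem~A4.1]{Ei}. In particular $X$ is connected.

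In characteristic $p$, the map $t\mapsto t^p-t$ is surjective on $k$, and Lemma~\ref{lem:main}(2) applies. In characteristic $0$, the field $k$ is algebraically closed, so regular functions on the projective varieties $X_i$ are constant. Lemma~\ref{lem:main}(1) with $\FF=k$ then says that every cocycle is a coboundary.
\end{proof}

\section{Proof of Theorem \ref{thm:zero}}

In characteristic $0$ we turn the functions $g_i$ into constants by averaging their values over the closed point. The following well-known fact makes this possible.

\begin{lemma}\label{lem:integral}
Let $A$ be a complete noetherian local domain of dimension at least $2$ that contains a field. Every regular function $g$ on the punctured spectrum of $A$ is integral over $A$.
\end{lemma}

\begin{proof}
By Cohen's structure theorem, $A$ is a finite extension of a regular local ring $S$. A height one prime $\fq$ of $S$ is not maximal, so $\Spec(A\otimes_S S_{\fq})$ maps into the punctured spectrum of $A$. Thus $g$ lies in $A\otimes_S S_{\fq}$ and is integral over the normal domain $S_{\fq}$. The minimal polynomial of $g$ over the fraction field of $S$ therefore has coefficients in $\bigcap_{\fq}S_{\fq}=S$.
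\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Connectedness follows from \eqref{eq:depth} as before. Choose a coefficient field $k\subseteq R$. Let $c$ be a $k$-valued cocycle on $\Delta(R)$, and apply Lemma~\ref{lem:main}(1) to the punctured spectrum $X$ to obtain functions $g_i$.

We have $\dim R/\fp_i\geq\depth R\geq3$ by \cite[Proposition~1.2.13]{BH}. By Lemma~\ref{lem:integral}, the domain $B_i=(R/\fp_i)[g_i]\subseteq\cO(X_i)$ is finite over the complete local ring $R$. Hence it is local, and its residue field $k_i$ is finite over $k$. Let $\bar g_i\in k_i$ be the residue of $g_i$, and put
\[\lambda_i=\frac{\Tr_{k_i/k}(\bar g_i)}{[k_i:k]}\in k .\]
If $\{i,j\}$ is a face, choose $x\in X_i\cap X_j$. As $g_j(x)-g_i(x)=c_{ij}\in k$, the $R$-algebras $B_i$ and $B_j$ have the same image in $\kappa(x)$. This common quotient identifies $k_i$ with $k_j$ over $k$ in such a way that $\bar g_j-\bar g_i=c_{ij}$. Taking traces gives $\lambda_j-\lambda_i=c_{ij}$.
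\end{proof}

\section{Examples from Stanley--Reisner rings}

In \cite[\S3]{KLZ}, the six-vertex triangulation of $\mathbb{RP}^2$ and the nerve theorem are used to rule out integer coefficients. We use the same two ingredients, but twist the double cover of this triangulation by an Artin--Schreier equation that has no solution. We need the nerve theorem in the following form: a finite simplicial complex is homotopy equivalent to the nerve of its facets \cite[Theorem~10.6]{Bj}.

\begin{example}\label{ex}
Let $K$ be the boundary of the icosahedron, and let $A$ be its Stanley--Reisner ring, with variables $x_v$, over a field $k$ of characteristic $2$. As $K$ is a $2$-sphere, $A$ is Cohen--Macaulay of dimension $3$ \cite{Re}. Put $B=A[z]/(z^2+z+a)$, where either
\begin{enumerate}
\item[(i)] $k=\FF_2$ and $a=1$, or
\item[(ii)] $k$ is algebraically closed and $a=\sum_v x_v$.
\end{enumerate}
Let $s$ be the involution of $B$ given by $x_v\mapsto x_{-v}$ and $z\mapsto z+1$, and let $R$ be its ring of invariants. Then $R$ is a finitely generated $k$-algebra, and the fibres of $\Spec B\to\Spec R$ are the orbits of $s$. Moreover $B=R\oplus Rz$, the coefficient of $z$ in an element $b$ being $b+s(b)$.

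For a face $F$ of $K$, let $V_F\subseteq\Spec B$ be defined by the $x_v$ with $v\notin F$. Thus $V_F\cap V_G=V_{F\cap G}$. If $F\neq\emptyset$, then $V_F$ is an affine space of dimension $|F|$, over $\FF_4$ in case (i) and over $k$ in case (ii). The set $V_\emptyset$ is a single orbit, lying over a maximal ideal $\fm$ of $R$ with residue field $k$. Since $B$ is finite free over both $A$ and $R$, we have $\depth R_{\fm}=3$.

The components of $\Spec R$ are the images $Y_F=Y_{-F}$ of the $V_F$, where $F$ runs through the triangles of $K$. The preimage of $Y_F$ is $V_F\cup V_{-F}$. So $Y_{F_0}\cap\dots\cap Y_{F_l}$ has positive dimension at $\fm$ exactly when $(\pm F_0)\cap\dots\cap(\pm F_l)\neq\emptyset$ for some choice of signs. This says that $\Delta(R_{\fm})$ is the nerve of the facets of $K/\{\pm1\}$, the six-vertex triangulation of $\mathbb{RP}^2$. Hence
\[\widetilde H_1(\Delta(R_{\fm});k)\cong H_1(\mathbb{RP}^2;k)\neq0 .\]

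In case (ii), $R_{\fm}$ satisfies every hypothesis of Theorem~\ref{thm:local} except completeness.

In case (i), $R\otimes_{\FF_2}\FF_4=B$, so $R$ is standard graded over $\FF_2$, and $\Delta(R)=\Delta(R_{\fm})$. The completion of each $R/\fp_i$ is a domain, since its associated graded ring is $R/\fp_i$. Therefore $\Delta(\widehat R)=\Delta(R)$ as well. The rings $\widehat R$ and $R$ show that Theorems~\ref{thm:local} and~\ref{thm:graded} can fail when $k$ is not separably closed.
\end{example}

\end{document}
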